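\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{de}{Definition}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ren}{\varphi^{\mathrm{ren}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{From renormalization to convergent normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F. Menous showed that regularization and Birkhoff decomposition produce a normal form and a normalizing element in a complete graded Lie algebra, under a splitting hypothesis on the derivation. We extend his theorem to every derivation, and we then determine when its output is analytic. For holomorphic vector fields with a given linear part, two properties turn out to be equivalent: the renormalized normal form always converges, and the renormalized conjugacy converges whenever some normalizing map does. We list all the linear parts that have these properties. The list involves no Diophantine inequality. It contains every linear part in dimension two, but not in dimension three. In any dimension, the renormalized conjugacy converges under Bruno's conditions $(\omega)$ and $(A_2)$.
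\end{abstract}

\maketitle

\section{Introduction.}

The recursion that should linearize a resonant vector field runs into divisions by zero. In \cite{Men}, F. Menous handles them as A. Connes and D. Kreimer handle divergent Feynman integrals \cite{CK}. The linear part acts as a derivation $d$ of a complete graded Lie algebra $L$. One replaces $d$ by an invertible derivation $d+\eps\delta$, solves the linearization problem, and removes the poles in $\eps$ by a Birkhoff decomposition. The main theorem of \cite{Men} says that the outcome is an element $\ren$ conjugating the perturbation to a normal form $\beta\in\ker d$, provided that
\begin{equation}\label{H}
L=\ker d\oplus d(L)\qquad\text{and}\qquad \delta \text{ maps } \ker d \text{ bijectively onto itself.}
\end{equation}
J.-C. Novelli, T. Paul, D. Sauzin and J.-Y. Thibon \cite{NPST} later obtained a version for filtered Lie algebras, with explicit mould expansions, when the perturbation is a sum of eigenvectors of $d$ (see also \cite{PS}).

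These results are formal, and the conclusion of \cite{Men} points to analyticity as the difficulty that remains. Much is known about the convergence of other normalizations: we mention Bruno's theorem \cite{Bru}, the correction of Ecalle and Vallet \cite{EV}, the work of Ecalle and Schlomiuk on canonical forms \cite{ES}, and the recent papers \cite{RW,MP}. This does not decide the convergence of $\ren$, because a resonant field may have both convergent and divergent normalizations. As far as we know, the question has not been treated.

The best one could hope for is that $\ren$ converges as soon as some normalizing map does. We determine exactly the linear parts for which this is true. They are the nilpotent ones, those with finitely many resonances, and those whose resonances are generated by a single monomial, when the eigenvalues involved in that monomial generate a discrete subgroup of $\CC$. For these linear parts, and only for these, $\beta$ converges for every holomorphic perturbation, even when no normalizing map converges.

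Section \ref{secLie} fixes the notation. In section \ref{secformal} we remove hypothesis \eqref{H}, and we show that it is precisely the condition for $\beta$ to lie in $\ker d$. The classification is stated in section \ref{secvf}. Its positive half (section \ref{sectame}) reads $\beta$ on the cycles or singular points that bifurcate from the origin as $\eps$ varies. Its negative half (section \ref{secwild}) rests on a closed formula for one term of $\beta$. In section \ref{secbruno} we prove convergence under Bruno's conditions, whether or not the linear part is on the list.

\section{Lie algebras and logarithmic derivatives.}\label{secLie}

We keep the framework of \cite[\S\S 2, 3, 5]{Men}. Let $L=\prod_{n\geq1}L_n$ be a complete graded Lie algebra over a field $\Bbbk$ of characteristic $0$, with $\dim L_n<\infty$. Let $G=\exp L$ be its group, inside the completed enveloping algebra. For a commutative $\Bbbk$--algebra $\mathcal B$, we put $L^{\mathcal B}=\prod\mathcal B\otimes L_n$ and $G^{\mathcal B}=\exp L^{\mathcal B}$. All derivations preserve the grading, and $Y$ is the derivation equal to $n$ on $L_n$.

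For a derivation $D$, the logarithmic derivative $\log_D\varphi=\varphi^{-1}D(\varphi)$ satisfies
\begin{equation}\label{magnus}
\log_D(e^\alpha)=\sum_{s\geq0}\frac{(-1)^s}{(s+1)!}\ad_\alpha^s(D\alpha),\qquad
\log_D(\varphi\psi)=\log_D\psi+\psi^{-1}(\log_D\varphi)\psi .
\end{equation}
The component of degree $n$ of $\log_D(e^\alpha)$ is thus $D\alpha_n+P_n$, where $P_n$ is a combination of brackets $[\alpha_{n_1},[\dots,[\alpha_{n_s},D\alpha_{n_0}]\dots]]$ with $s\geq1$ and all indices less than $n$. If $D$ is invertible, $\log_D$ is therefore a bijection, whose inverse is written $\exp_D$.

One says that $\psi$ \emph{$D$--conjugates $u$ to $v$} if $u=\log_D\psi+\psi^{-1}v\psi$. For invertible $D$, this is equivalent to
\begin{equation}\label{factor}
\exp_D(u)=\exp_D(v)\,\psi .
\end{equation}

Finally, let $\cA=\Bbbk((\eps))$, $\cA^-=\eps^{-1}\Bbbk[\eps^{-1}]$ and $\cA^+=\Bbbk[[\eps]]$. Each $\varphi\in G^{\cA}$ has a unique Birkhoff decomposition $\varphi=\varphi^-\varphi^+$ with $\varphi^\pm\in G^{\cA^\pm}$ (see \cite{CK,EGM}). We write $\Res$ for the coefficient of $\eps^{-1}$.

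\section{Renormalization of an arbitrary derivation.}\label{secformal}

Let $d$ be any derivation of $L$. Its generalized kernel $L^0=\prod_n\ker (d|_{L_n})^{\dim L_n}$ is a subalgebra, by the Leibniz rule.

\begin{de}
A derivation $\delta$ of $L$ is a \emph{regulator} of $d$ if $D=d+\eps\delta$ is invertible on $L^\cA$. For $u\in L$ we then put
\[
\exp_D(u)=\varphi^-\varphi^+,\qquad \ren=\varphi^+|_{\eps=0},\qquad \beta=\log_D\varphi^- .
\]
\end{de}

This only asks that $D\varphi=\varphi u$ be solvable for every $u\in L$, as one sees in the first degree where $D$ fails to be invertible. If $\delta$ commutes with $d$, the Fitting decomposition shows that it is a regulator if and only if it is invertible on $L^0$. In particular \emph{$Y$ is a regulator of every derivation}.

\begin{thm}\label{thformal}
Let $\delta$ be a regulator of $d$ and let $u\in L$.
\begin{enumerate}[\rm 1.]
\item We have $\beta=\delta\Res\varphi^-\in L$. The element $\varphi^+$ $D$--conjugates $u$ to $\beta$, and $\ren$ $d$--conjugates $u$ to $\beta$.
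\item Let $K$ be a graded subalgebra, stable by $d$ and $\delta$, such that $d$ is invertible on $L/K$. Then $\beta\in K$ and $\varphi^-\in\exp K^{\cA^-}$.
\item Assume $[d,\delta]=0$. Then $\beta\in L^0$. Moreover, if $\psi\in G^{\cA^+}$ $D$--conjugates $u$ to some $v\in L^0$, then $v=\beta$ and $\psi=\varphi^+$.
\item One has $\beta\in\ker d$ for every $u$ if and only if \eqref{H} holds.
\end{enumerate}
\end{thm}

\begin{proof}
1. The argument is that of \cite{Men}. By \eqref{magnus}, $u=\log_D\varphi^++(\varphi^+)^{-1}\beta\varphi^+$, so $\beta\in L^{\cA^+}$. Write $\varphi^-=e^\alpha$. The first formula in \eqref{magnus} gives $\beta\in\delta\Res\alpha+L^{\cA^-}$. Hence $\beta=\delta\Res\alpha=\delta\Res\varphi^-$, and it remains to put $\eps=0$.

2. Suppose that $\alpha_j\in K^{\cA^-}$ for $j<n$. Then $P_n\in K^\cA$, so $D\alpha_n=\beta_n$ modulo $K^\cA$. On the quotient, $D$ is invertible over $\cA^+$. The class of $\alpha_n$ is thus both regular and polar. It vanishes, and so does the class of $\beta_n$.

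3. Take $K=L^0$ to get $\beta\in L^0$. On $L^0_n$ we have $D^{-1}=\sum_{j\geq0}(-d)^j(\eps\delta)^{-j-1}$, and the sum is finite. For $v\in L^0$, the recursion $\alpha_n=D^{-1}(v_n-P_n)$ then shows that $\exp_D(v)\in G^{\cA^-}$. So \eqref{factor} is the Birkhoff decomposition of $\exp_D(u)$.

4. Under \eqref{H}, take $K=\ker d$. Conversely, assume that $\beta$ is always in $\ker d$. For $u\in L_n$ we have $\beta_n=\delta\Res D^{-1}u$. If $x\in L_n\cap\ker d$, then $Dx=\eps\delta x$. So $\delta$ is injective on $\ker d$, and $u=\delta x$ gives $\beta_n=\delta x\in\ker d$. Thus $\delta$ is a bijection of $\ker d$.

An element of $\ker d\cap d(L_n)$ can now be written $dy=\delta x$ with $dx=0$. Then $D(\eps^{-1}y-\eps^{-2}x)=\delta y$. Taking $u=\delta y$, we get $\delta y=\beta_n\in\ker d$. Hence $D^{-1}\delta y$ has at most a simple pole, and $x=0$. So $\ker d\cap d(L)=0$, and \eqref{H} follows by counting dimensions.
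\end{proof}

Under \eqref{H}, $\delta$ is a regulator, since $D$ is invertible on $\ker d$ and on $L/\ker d$. The choice $K=\ker d$ gives $d\varphi^-=0$ and $\delta\varphi^-=\varphi^-(\eps^{-1}\beta)$, and we recover the theorem of Menous. With $\delta=Y$ we obtain a normal form in $L^0$ without any hypothesis on $d$.

The recursions also show that the components of degree $n$ of $\beta$ and $\ren$ are polynomials in $u_1,\dots,u_n$, \emph{homogeneous of weight $n$} when $u_j$ has weight $j$. Assertions 1 to 3 remain valid, with the same proofs, for $u\in L^{\mathcal B}$.

\section{Vector fields and analyticity.}\label{secvf}

\subsection{Definitions and first properties.}

From now on $\Bbbk=\CC$, and $L_n$ is the space of homogeneous polynomial vector fields of degree $n+1$ on $\CC^\nu$. The group $G$ consists of the substitutions $f\mapsto f\circ\Phi$ by formal diffeomorphisms tangent to the identity. Such an element is \emph{convergent} if $\Phi$ is. Convergent elements form a subgroup, which contains the exponentials of convergent fields.

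We identify a diagonal field $\Theta=\sum\theta_ix_i\partial_i$ with its vector of eigenvalues, and we put $\la\Theta,m\ra=\sum\theta_im_i$. For $m,m'\in\ZZ^\nu$,
\begin{equation}\label{bracket}
[x^m\Theta,x^{m'}\Theta']=x^{m+m'}\big(\la\Theta,m'\ra\Theta'-\la\Theta',m\ra\Theta\big).
\end{equation}

Let $X_0$ be any linear field, with semisimple part $S=\sum\lambda_ix_i\partial_i$, and let $d=\ad_{X_0}$. The \emph{weight} of a monomial function or field is its eigenvalue under $S$. Then $L^0=\ker\ad_S$ is the algebra of resonant fields. An element $\phi\in G$ $d$--conjugates $u$ to $v$ if and only if $\phi(X_0+u)\phi^{-1}=X_0+v$. When $v\in L^0$, we call $\phi$ a \emph{normalization} of $X=X_0+u$. We say that $X$ is \emph{holomorphically normalizable} if it is convergent and has a convergent normalization.

A linear field $M$ is \emph{admissible} if it commutes with $X_0$ and $\delta=\ad_M$ is a regulator of $d$. The Euler field $E=\sum x_i\partial_i$ is always admissible, and $\ad_E=Y$. By theorem \ref{thformal}, $\ren$ is a normalization of $X$, and it is characterized as follows. If $\psi\in G^{\cA^+}$, $v\in L^0$ and
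\begin{equation}\label{pencil}
\psi\,(X+\eps M)\,\psi^{-1}=X_0+v+\eps M ,
\end{equation}
then $v=\beta$ and $\psi=\varphi^+$.

\begin{lem}\label{lemtwo}
If $\phi$ and $\phi'$ are normalizations of $X$, then $\phi'\phi^{-1}\in\exp L^0$.
\end{lem}

\begin{proof}
Write $\phi'\phi^{-1}=e^\alpha$, so that $v=\log_d(e^\alpha)+e^{-\alpha}v'e^\alpha$ with $v,v'\in L^0$. If $\alpha_j\in L^0$ for $j<n$, then $d\alpha_n\in L^0$, hence $\alpha_n\in L^0$.
\end{proof}

\subsection{Main theorem.}

The exponents of the resonant monomial fields form the set
\[
\cR=\{\ell-e_j\ :\ \ell\in\NN^\nu\setminus\{0\},\ 1\leq j\leq\nu,\ \la\lambda,\ell\ra=\lambda_j\},
\]
where $(e_j)$ is the standard basis and $0\in\NN$.

\begin{de}
The spectrum $\lambda$ is \emph{tame} if one of the following holds.
\begin{enumerate}[\rm (T1)]
\item $\lambda=0$.
\item $\cR$ is finite.
\item $\cR=\NN\rho$ for some $\rho\in\NN^\nu\setminus\{0\}$, and the group $\Gamma=\sum_{i\in I}\ZZ\lambda_i$ is discrete in $\CC$, where $I=\{i:\rho_i\neq0\}$.
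\end{enumerate}
\end{de}

\begin{thm}\label{thmain}
Let $X_0$ be any linear field and let $M$ be admissible. The following assertions are equivalent.
\begin{enumerate}[\rm (a)]
\item The normal form $\beta$ converges for every convergent $u\in L$.
\item The conjugacy $\ren$ converges whenever $X_0+u$ is holomorphically normalizable.
\item The spectrum of $X_0$ is tame.
\end{enumerate}
If the spectrum is not tame, there is a holomorphically normalizable field $X_0+u$ for which $\beta$ and $\ren$ both diverge.
\end{thm}

In particular the answer depends neither on $M$ nor on the nilpotent part of $X_0$. In dimension $2$ every spectrum is tame. Indeed, if $\lambda\ne0$ and $\cR$ is infinite, then $\cR$ lies on a line and $\Gamma$ is cyclic. In dimension $3$, the spectra $(1,e^{2i\pi/3},e^{4i\pi/3})$ and $(1,-1,\theta)$ are tame for every $\theta\notin\QQ$, however well $\theta$ is approximated by rationals. The spectra $(0,0,1)$, $(0,1,2)$ and $(1,\sqrt2,-1-\sqrt2)$ are not tame.

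\subsection{Polynomial families.}

Let $\|\cdot\|$ be the sum of the moduli of the coefficients, and let $\cW$ be the Banach space of the $\gamma\in L$ with $\|\gamma\|<\infty$. Both halves of the proof use an elementary form of a principle due to Ilyashenko and P\'erez-Marco (see \cite{PM}).

\begin{lem}\label{lembaire}
Let $Q_n$ $(n\geq1)$ be continuous polynomial maps of degree at most $cn$ from a complex Banach space to $L_n$. Assume that $\sum Q_n(\gamma)$ is convergent for all $\gamma$ in a non-meagre set. Then on each bounded set there is a bound $\|Q_n\|\leq C^n$, with $C$ independent of $n$.
\end{lem}

\begin{proof}
For some integer $C_0$, the closed set where $\|Q_n\|\leq C_0^n$ for all $n$ contains a ball, with centre $\gamma_0$ and radius $r$. Apply the maximum principle to $t^{-\deg Q_n}Q_n(\gamma_0+t(\gamma-\gamma_0))$ outside a disc. This gives $\|Q_n(\gamma)\|\leq C_0^n\max(1,\|\gamma-\gamma_0\|/r)^{cn}$.
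\end{proof}

The lemma also applies to elements of $G$, through the components of $\Phi-\mathrm{id}$.

\section{The tame case.}\label{sectame}

We prove that (c) implies (a) and (b). Under (T1) we have $L^0=L$, and \eqref{pencil} with $\psi=1$ gives $\beta=u$ and $\ren=1$. Under (T2), all the elements of $L^0$ are polynomial. So $\beta$ is polynomial, and (b) follows from lemma \ref{lemtwo}.

In the rest of this section we assume (T3), and we put $z=x^\rho$. The eigenvalues are distinct, since $e_i-e_j\notin\cR$ for $i\neq j$. Hence $X_0=S$ and $M=\sum\mu_ix_i\partial_i$. The number $\kappa=\la M,\rho\ra$ is not zero, because $\delta(zE)=\kappa zE$. We can write
\[
\beta=\sum_i a_i(z)x_i\partial_i,\qquad b=\sum_i\rho_ia_i,\qquad a_i\in z\CC[[z]],
\]
and the derivative of $z$ along $\beta$ is $zb(z)$.

\subsection{The divisors.}

Call a monomial $x^\ell$ \emph{low} if $\sum_{j\notin I}\ell_j\leq1$. The other monomials span an ideal.

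\begin{lem}\label{lemdiv}
There is a constant $C$ such that
\[
1+|\la\Theta,\ell\ra|\leq C\,|\la\lambda,\ell\ra-\lambda_i|
\]
whenever $x^\ell$ is low, $\la\lambda,\ell\ra\neq\lambda_i$, and $\Theta$ is diagonal with $\|\Theta\|\leq1$ and $\la\Theta,\rho\ra=0$.
\end{lem}

\begin{proof}
Let $\ell'\in\NN^I$ be the part of $\ell$ supported in $I$. The divisors lie in finitely many translates of $\Gamma$. So the nonzero ones are bounded away from $0$, and they dominate $1+|\la\lambda,\ell'\ra|$ up to a constant.

If $m\in\ZZ^I$ and $\la\lambda,m\ra=0$, then $m+k\rho\in\cR$ for large $k$, hence $m\in\ZZ\rho$. Thus $\lambda$ induces an isomorphism from $\ZZ^I/\ZZ\rho$ onto $\Gamma$. As $\Gamma$ is discrete, the induced map $\RR^I/\RR\rho\to\CC$ is injective. Therefore $|\la\Theta,\ell'\ra|\leq C'|\la\lambda,\ell'\ra|$.
\end{proof}

\subsection{Convergence of the normal form.}

The next proof is modelled on the Lyapunov--Schmidt treatment of the Hopf bifurcation.

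\begin{prop}\label{prophopf}
If $u$ is convergent and $b\neq0$, then $\beta$ is convergent.
\end{prop}

\begin{proof}
Write $u=\sum u^i\partial_i$. Put $\cZ=S+\beta+\eps M$ and $\Phi_i=\varphi^+x_i\in\CC[[x,\eps]]$, and let $J$ be the Jacobian of $\Phi$ with respect to $x$. Equation \eqref{pencil} gives
\begin{equation}\label{eqPhi}
\cZ\Phi_i=(\lambda_i+\eps\mu_i)\Phi_i+u^i\circ\Phi .
\end{equation}
The transformation rule for the divergence gives
\begin{equation}\label{eqdiv}
(\dv u)\circ\Phi=\sum_ia_i+zb'+\cZ\log J .
\end{equation}
Let $p_i$ and $p_0$ be the projections on the monomials of weight $\lambda_i$ and $0$. The image of $p_0$ is $\CC[[z]]$, and $p_i$ maps series without constant term to $x_i\CC[[z]]$.

\emph{Step 1: restriction to the bifurcating family.} Substitute for $\eps$ the series $e(z)=-b(z)/\kappa$. The field $\cZ$ becomes
\[
V=S+\sum_i(a_i+e\mu_i)x_i\partial_i,
\]
and $Vz=0$. Hence $(\cZ F)|_{\eps=e}=V(F|_{\eps=e})$ for every series $F(x,\eps)$. Since $V$ preserves weights and kills $\CC[[z]]$, we also have $p_0V=0$. So $H=\Phi|_{\eps=e}$ satisfies
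\[
VH_i=(\lambda_i+e\mu_i)H_i+u^i\circ H,\qquad p_0\big((\dv u)\circ H\big)=\sum_ia_i+zb'.
\]

\emph{Step 2: change of parameter.} The map $(p_1H_1,\dots,p_\nu H_\nu)$ is tangent to the identity and commutes with $S$. Its inverse $g$ thus has components $x_ig_i(z)$ with $g_i(0)=1$. Put $\zeta(z)=z\circ g=z+O(z^2)$, and denote composition with $\zeta$ by a tilde. Composition with $g$ preserves weights. Hence $H\circ g=x+\eta$, where $\eta$ has order at least $2$ and $p_i\eta_i=0$. Moreover $(Vf)\circ g=(S+T)(f\circ g)$ for all $f$, where
\[
T=\sum_i(\tilde a_i+\tilde e\mu_i)x_i\partial_i ;
\]
this follows from the chain rule and $Tz=0$. Separating the terms of weight $\lambda_i$ from the others, we obtain
\begin{align}
\tilde a_ix_i&=p_i\big(u^i(x+\eta)\big),\label{eqa}\\
(S-\lambda_i)\eta_i&=(1-p_i)\big(u^i(x+\eta)\big)+\tilde e\mu_i\eta_i-T\eta_i,\label{eqeta}\\
\zeta\, b'(\zeta)&=p_0\big((\dv u)(x+\eta)\big)-\sum_i\tilde a_i .\label{eqtrace}
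\end{align}

\emph{Step 3: estimates.} For $r>0$, let $|f|_n=\sum|f_\ell|r^{|\ell|}$, where the sum runs over the low monomials of degree at most $n$. This seminorm is submultiplicative. We show by induction on $n$ that $|\eta_i|_n\leq r$ for all $i$, if $r$ is small enough. The constants below depend neither on $n$ nor on small $r$.

The claim is trivial for $n=1$. Assume it for $n-1$. As $u$ has order at least $2$, the terms of degree at most $n$ of $u^i(x+\eta)$ only involve $\eta$ up to degree $n-1$. Hence $|u^i(x+\eta)|_n\leq C_1r^2$. By \eqref{eqa}, $|\tilde a_i|_{n-1}\leq C_1r$, and so $|\tilde e|_{n-1}\leq C_2r$.

Now $T=\sum_{k\geq1}z^k\Theta_k$, where the $\Theta_k$ are diagonal and $\la\Theta_k,\rho\ra=0$. For $x^\ell$ of weight different from $\lambda_i$,
\[
(S-\lambda_i)^{-1}(z^k\Theta_k)\,x^\ell=\frac{\la\Theta_k,\ell\ra}{\la\lambda,\ell\ra-\lambda_i}\,z^kx^\ell .
\]
By lemma \ref{lemdiv}, each of the three terms on the right of \eqref{eqeta} contributes at most $C_3r^2$ to $|\eta_i|_n$. This closes the induction when $3C_3r\leq1$.

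\emph{Step 4: return to $z$.} The series $\tilde a_i$ and $\tilde b=b\circ\zeta$ are therefore convergent. So is $\zeta b'(\zeta)$, by \eqref{eqtrace}, since the powers of $z$ are low. As $b\neq0$,
\[
\frac{z\zeta'}{\zeta}=\frac{z\,(\tilde b)'}{\zeta b'(\zeta)} .
\]
The left side is a power series with constant term $1$, and the right side is a quotient of convergent series. Hence $\zeta$ converges, and so does $a_i=\tilde a_i\circ\zeta^{-1}$.
\end{proof}

To prove (a), replace $u$ by $u+tzE$. This adds $tzE$ to the component of degree $|\rho|$ of $\beta$, and so adds $t|\rho|$ to $b'(0)$. Proposition \ref{prophopf} then applies for all $t\in\CC$ with at most one exception. By lemma \ref{lembaire}, $\beta$ converges for all $t$, and in particular for $t=0$.

\subsection{Convergence of the conjugacy.}

We prove (b). Let $\phi$ be a convergent normalization, with $\phi X\phi^{-1}=S+v$. Write $v=\sum\hat a_i(z)x_i\partial_i$ and $\hat b=\sum\rho_i\hat a_i$. By lemma \ref{lembaire}, applied to the family $\phi^{-1}(S+v+tzE)\phi$, we may assume that $\hat b'(0)\neq0$.

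By lemma \ref{lemtwo}, $\ren\phi^{-1}$ is a substitution $x_i\mapsto x_ie^{h_i(z)}$ with $h_i(0)=0$. Put $h=\sum\rho_ih_i$. The conjugacy between $S+v$ and $S+\beta$ reads
\begin{equation}\label{eqBB}
a_i+zb\,h_i'=\hat a_i(ze^{h}).
\end{equation}
In particular $b'(0)=\hat b'(0)\neq0$, and
\[
zh'=\frac{\hat b(ze^h)}{b(z)}-1 .
\]
By (a), the right side is a holomorphic function of $(z,h)$ near the origin. This is a Briot--Bouquet equation, and every formal power series solution of such an equation that vanishes at $0$ is convergent (see \cite{Hil}). So $h$ converges. By \eqref{eqBB} each $h_i$ converges, and hence so does $\ren$.

\subsection{A toy model.}

Take $M=E$ and $X=x^2\partial_x+(y+y^2+x^2)\partial_y$. The formal centre manifold is $y=-\sum_{n\geq2}c_nx^n$, with $c_2=1$ and $c_{n+1}\geq nc_n$. It diverges, so $X$ has no convergent normalization.

The construction commutes with the projection $(x,y)\mapsto x$, after which we are in case (T1). Thus $\varphi^+x=x$ and $\beta=x^2\partial_x+a(x)y\partial_y$. Both sides of \eqref{pencil} have a singular point with $x=-\eps$ and $y$ small. Comparing the eigenvalues at this point gives
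\[
a(x)=x-1+\sqrt{1-2x-3x^2},
\]
which is indeed convergent.

\section{The non-tame case.}\label{secwild}

Consider the following property of the pair $(X_0,M)$:
\begin{enumerate}[(P)]
\item $\beta$ converges for $X=e^{-\gamma}(X_0+v)e^{\gamma}$, for all convergent $v\in L^0$ and $\gamma\in L$.
\end{enumerate}
These fields are holomorphically normalizable, and $\beta$ converges whenever $\ren$ does. So the proof of theorem \ref{thmain} will be complete once we show that (P) fails when $\lambda$ is not tame.

\subsection{Removing the nilpotent parts.}

\begin{lem}\label{lemnil}
Let $M_s$ be the semisimple part of $M$. It is admissible for $S$, and if {\rm(P)} holds for $(X_0,M)$, then it holds for $(S,M_s)$.
\end{lem}

\begin{proof}
Choose coordinates in which $S$ and $M_s$ are diagonal and the two nilpotent parts are combinations of the $x_i\partial_j$ with $i>j$. Let $g_t$ be the conjugation by the substitution $x_i\mapsto t^ix_i$. The fields $g_tX_0$ and $g_tM$ are polynomial in $t$, and they equal $S$ and $M_s$ at $t=0$. The determinant of $\ad(g_tX_0+\eps g_tM)$ on $L_n^\cA$ does not depend on $t$. So $M_s$ is admissible, and the inverse of this operator is polynomial in $t$.

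Fix convergent $v$ and $\gamma$, and let $\beta(t;v,\gamma)$ be the series in (P) for the pair $(g_tX_0,g_tM)$. Each of its components is polynomial in $t$. For $t\neq0$,
\[
\beta(t;v,\gamma)=g_t\,\beta(1;g_t^{-1}v,g_t^{-1}\gamma),
\]
which is convergent. Now $g_t$ multiplies each monomial of $L_n$ by some $t^k$ with $|k|\leq2\nu n$. By homogeneity, $\beta_n$ has degree at most $4\nu n$ in $t$. Lemma \ref{lembaire} gives the convergence at $t=0$.
\end{proof}

We now assume that $X_0=S$, that $M$ is diagonal and that $\lambda$ is not tame. As $\cR$ is infinite, Dickson's lemma gives two distinct comparable exponents $\ell$ with the same weight. So there is $\rho\in\NN^\nu\setminus\{0\}$ with $\la\lambda,\rho\ra=0$, and we take it primitive. As before, put $z=x^\rho$, $I=\{i:\rho_i\neq0\}$ and $\kappa=\la M,\rho\ra\neq0$.

\subsection{A second order term.}

Take $v=z\Lambda$, where $\Lambda$ is diagonal and $\la\Lambda,\rho\ra=\kappa$. Call \emph{elementary} a nonzero field $x^m\Theta\in L$, with $m\in\ZZ^\nu$, $\Theta$ diagonal and $\la\Theta,\rho\ra=0$. Such a field kills $z$. We attach to it the three numbers
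\[
\omega=\la\lambda,m\ra/\kappa,\qquad\sigma=\la M,m\ra/\kappa,\qquad\alpha=\la\Lambda,m\ra/\kappa .
\]

Let $\gamma'$ and $\gamma''$ be elementary, with numbers $(\omega',\sigma',\alpha')$ and $(\omega'',\sigma'',\alpha'')$. Assume that
\[
\omega''=-\omega'\neq0\qquad\text{and}\qquad\xi=[\gamma'',\gamma']\neq0 .
\]
By \eqref{bracket}, $\xi$ is elementary, with numbers $0$, $\sigma=\sigma'+\sigma''$ and $\alpha=\alpha'+\alpha''$. Since $\delta$ is invertible on $L^0$ and $z^j\xi\in L^0$, we have $\sigma\notin-\NN$.

Let $B$ be the coefficient of $st$ in $\beta$, for the field $X=e^{-\gamma}(S+z\Lambda)e^\gamma$ with $\gamma=s\gamma'+t\gamma''$. We write $(\alpha)_j=\alpha(\alpha+1)\cdots(\alpha+j-1)$.

\begin{prop}\label{propB}
If $\alpha\notin-\NN$, there is a constant $c$ such that
\begin{equation}\label{eqB}
B=c\,z\xi+\kappa\sigma'\sigma''\sum_{l\geq0}\frac{(\alpha)_{l+2}}{(\sigma)_{l+2}}\,\frac{f_l}{(\omega'')^{l+1}}\,(-z)^{l+2}\xi ,
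\end{equation}
where
\begin{equation}\label{eqF}
\sum_{l\geq0}f_l\frac{\tau^l}{l!}=e^{-\sigma''\tau}\sum_{j\geq0}\frac{(\alpha'')_j(\sigma)_j}{(\alpha)_j\,j!}\,(1-e^{-\tau})^j .
\end{equation}
\end{prop}

\begin{proof}
We work over $\CC[s,t]/(s^2,t^2)$. Put $\cZ=S+z\Lambda+\eps M$ and $\cD=\ad_\cZ$. For an elementary field $\chi$ with numbers $(\omega_0,\sigma_0,\alpha_0)$, formula \eqref{bracket} gives
\[
\cD(z^j\chi)=\kappa\big(\omega_0+\eps(\sigma_0+j)+(\alpha_0+j)z\big)z^j\chi ,
\]
and therefore
\begin{equation}\label{eqinv}
\cD^{-1}(z^j\chi)=\frac1\kappa\sum_{k\geq0}\frac{(\alpha_0+j)_k\,(-z)^k}{\prod_{i=0}^k\big(\omega_0+\eps(\sigma_0+j+i)\big)}\,z^j\chi .
\end{equation}
This has no pole at $\eps=0$ when $\omega_0\neq0$.

Put $w'=-\kappa\sigma'\gamma'$ and $w''=-\kappa\sigma''\gamma''$. For some constant $c_0$,
\[
e^\gamma(X+\eps M)e^{-\gamma}=\cZ+\eps(sw'+tw''+st\,c_0\xi).
\]
Conjugate by $\exp(\eps t\cD^{-1}w'')$ and then by $\exp(\eps s\cD^{-1}w')$. The result is $\cZ+stR$, where
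\[
R=\eps c_0\xi+\eps^2[\cD^{-1}w'',w']
\]
is resonant and regular in $\eps$. Split $\cD^{-1}R=\eta^-+\eta^+$ into its polar and regular parts. The field $\cD\eta^-=R-\cD\eta^+$ contains neither positive nor negative powers of $\eps$, so it equals $\delta\Res\eta^-$. Conjugation by $\exp(st\eta^+)$ now leads to $\cZ+st\,\delta\Res\eta^-$. By \eqref{pencil},
\[
B=\delta\Res\cD^{-1}R .
\]

It remains to expand this expression. By \eqref{eqinv},
\begin{equation}\label{eqres}
\delta\Res\cD^{-1}(\eps^kz^j\xi)=(-1)^k\,\frac{(\alpha)_{j+k}}{(\sigma)_{j+k}}\,\frac{(\sigma)_j}{(\alpha)_j}\,z^{j+k}\xi .
\end{equation}
The first term of $R$ thus contributes a multiple of $z\xi$. For the second one, Euler's beta integral shows that, for large $y$,
\[
\frac1{(y+\sigma'')_{j+1}}=\sum_{l\geq j}\frac{c_{j,l}}{y^{l+1}},\qquad\text{where}\qquad
\sum_{l\geq j}c_{j,l}\frac{\tau^l}{l!}=e^{-\sigma''\tau}\frac{(1-e^{-\tau})^j}{j!}.
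\]
Use this in \eqref{eqinv} with $y=\omega''/\eps$. Since $[z^j\gamma'',\gamma']=z^j\xi$, we get
\[
\eps^2[\cD^{-1}w'',w']=\kappa\sigma'\sigma''\sum_{0\leq j\leq l}\frac{(-1)^j(\alpha'')_j\,c_{j,l}}{(\omega'')^{l+1}}\,\eps^{l+2-j}z^j\xi .
\]
Formula \eqref{eqres} with $k=l+2-j$ then gives \eqref{eqB}.
\end{proof}

\subsection{End of the proof of theorem \ref{thmain}.}

Suppose that (P) holds. Fix $\Lambda$ and apply lemma \ref{lembaire} to $\gamma\in\cW$. Cauchy's inequalities in $(s,t)$ give $\|B_n\|\leq C^n\|\gamma'\|\,\|\gamma''\|$, where $C$ depends on $\Lambda$ but not on $\gamma'$ and $\gamma''$. Hence
\begin{equation}\label{radius}
\text{the series \eqref{eqB} has radius of convergence at least } C^{-|\rho|} \text{ in } z.
\end{equation}
We contradict this in each of the two possible cases.

\medskip
\emph{First case: $\cR\not\subset\QQ\rho$.} We first find $\gamma'$ and $\gamma''$ such that the exponent $m$ of $\xi$ is not in $\QQ\rho$.

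Suppose there is a resonant field $x^\ell\partial_j$ with $\ell\neq 0$, $\ell-e_j\notin\QQ\rho$, $j\notin I$ and $\lambda_j\neq0$. Then take
\[
\gamma''=z^2\partial_j,\qquad\gamma'=x_jx^\ell\partial_j,\qquad\xi=(\ell_j+1)z^2x^\ell\partial_j .
\]

Otherwise, choose any $\ell-e_j\in\cR\setminus\QQ\rho$. Put $m_1=\ell-e_j+\rho$ if $j\in I$. If $j\notin I$, then $\lambda_j=0$, and we put $m_1=e_j$. In both cases $m_1\in\NN^\nu\setminus\QQ\rho$ and $\la\lambda,m_1\ra=0$. Choose $i$ with $\lambda_i\neq0$. Then $i\in I$, since otherwise $x^{m_1}x_i\partial_i$ would be a field of the previous kind. Take
\[
\gamma''=x_iS,\qquad\gamma'=x_i^{-1}z^2x^{m_1}S,\qquad\xi=-2\lambda_iz^2x^{m_1}S .
\]

After multiplying $\gamma'$ and $\gamma''$ by a large power of $z$, we may assume that $\sigma'\sigma''\neq0$. The vectors $\rho$ and $m$ are independent and have weight $0$, while the exponent of $\gamma''$ has nonzero weight. These three vectors are thus independent, and we can choose $\Lambda$ so that
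\[
\la\Lambda,\rho\ra=\kappa,\qquad\alpha''=1,\qquad\alpha=\sigma+1 .
\]
Then $(\alpha)_{l+2}/(\sigma)_{l+2}=(\sigma+l+2)/\sigma$. The series \eqref{eqF} is $e^{-\sigma''\tau}g(\tau)$, where
\[
g(\tau)=\sum_{j\geq0}\frac{\sigma}{\sigma+j}(1-e^{-\tau})^j .
\]

If \eqref{eqB} converged, the $f_l$ would grow at most geometrically, and $g$ would be entire. Now $g$ solves
\[
(1-e^{-\tau})g'+\sigma e^{-\tau}g=\sigma .
\]
This equation has only one solution holomorphic at $0$, because $\sigma\notin-\NN$. So $g$ would be $2i\pi$--periodic. We could then write $g=F(1-e^{-\tau})$ with $F$ holomorphic on $\CC\setminus\{1\}$. In a punctured neighbourhood of $y=1$, the differential equation becomes
\[
\big(y^\sigma F(y)\big)'=\frac{\sigma y^{\sigma-1}}{1-y}.
\]
The left side has residue $0$ and the right side has residue $-\sigma\neq0$. Hence $B$ diverges, contrary to \eqref{radius}.

\medskip
\emph{Second case: $\cR\subset\QQ\rho$.} Then $\cR=\NN\rho$, so $\Gamma$ is not discrete. The vectors $m\in\ZZ^I$ with $0<|\la\lambda,m\ra|\leq1$ fill infinitely many classes modulo $\ZZ\rho$. Hence there is a diagonal $\Theta$, with $\la\Theta,\rho\ra=0$, such that $\la\Theta,m\ra$ is unbounded on these vectors. Fix $\Lambda=M+\Theta$. For each such $m$, and $k$ large, take
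\[
\gamma''=z^kx^mS,\qquad\gamma'=z^kx^{-m}S,\qquad\xi=-2\la\lambda,m\ra z^{2k}S .
\]
Here $\sigma'\sigma''\neq0$ and $\alpha=\sigma=2k$. The series \eqref{eqF} is $e^{(\alpha''-\sigma'')\tau}$, so $f_l=(\la\Theta,m\ra/\kappa)^l$. Apart from its first term, \eqref{eqB} is a geometric series with radius of convergence
\[
|\la\lambda,m\ra|\,/\,|\la\Theta,m\ra| .
\]
These radii are arbitrarily small, contrary to \eqref{radius}. This proves theorem \ref{thmain}. \qed

\medskip
The divergence is generic. If $\lambda$ is not tame, the pairs $(v,\gamma)\in(L^0\cap\cW)\times\cW$ for which $\beta$ converges form a meagre set. Otherwise lemma \ref{lembaire}, followed by a dilation of the coordinates, would give (P).

\section{Further developments: Bruno's conditions.}\label{secbruno}

In this section $M=E$. We denote by $p$ the projection of $L$ on $L^0$ along the terms of nonzero weight.

\subsection{The Ecalle--Vallet normalization.}

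The condition in the next lemma reads $p(Y(\phi)\phi^{-1})=0$. It is due to Ecalle and Vallet; see \cite[\S5.2]{Men} and \cite{PS}.

\begin{lem}\label{lemEV}
Every field $X=X_0+u$ has a unique normalization $\phi$ such that $w=\phi E\phi^{-1}-E$ satisfies $pw=0$. If $X$ is holomorphically normalizable, then $\phi$ is convergent.
\end{lem}

\begin{proof}
Let $\phi_1$ be a normalization, and write $\phi_1E\phi_1^{-1}=E+w_1$. By lemma \ref{lemtwo}, the normalizations are the $\chi\phi_1$ with $\chi\in\exp L^0$. Conjugation by $\chi$ commutes with $p$. So the condition is $\chi(E+pw_1)\chi^{-1}=E$, that is $\chi=\exp_Y(pw_1)$. If $\phi_1$ converges, so does $pw_1$. Then $\chi$ converges by Poincar\'e's linearization theorem \cite{IY}.
\end{proof}

\subsection{Convergence of the renormalized conjugacy.}

Let $X_0=S$ and $\bar S=\sum\bar\lambda_ix_i\partial_i$. Let $\mathfrak a$ be the space of the fields $fS+g\bar S$, where $f$ and $g$ are formal series of weight $0$ without constant term. These series are killed by $S$ and $\bar S$, and $\bar S$ commutes with $L^0$. Hence $\mathfrak a$ is a graded abelian ideal of $L^0$. Bruno's conditions are the following.
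\begin{enumerate}
\item[$(A_2)$] $X$ has a normal form $S+v$ with $v\in\mathfrak a$. The case $g=0$ is the usual condition $(A)$.
\item[$(\omega)$] $\sum_k2^{-k}\log(1/\Omega_k)<\infty$, where $\Omega_k$ is the least nonzero value of $|\la\lambda,\ell\ra-\lambda_j|$ for $|\ell|\leq2^k$.
\end{enumerate}
By lemma \ref{lemtwo}, $(A_2)$ holds for all the normal forms of $X$ if it holds for one. Bruno's theorem \cite{Bru} (see also \cite{RW}) states that a convergent field satisfying $(A_2)$ and $(\omega)$ is holomorphically normalizable.

\begin{thm}\label{thbruno}
Let $X=S+u$ satisfy $(A_2)$. Let $\phi$ and $w$ be as in lemma \ref{lemEV}, and put $\phi X\phi^{-1}=S+v$ and $A=\ad_{S+v}$. Then
\begin{equation}\label{closed}
\beta=v,\qquad\ren=\exp\big(Y^{-1}[Y^{-1}R_0,v]\big)\,\phi,\qquad\text{where } R_0=\tfrac12\,p[A^{-1}w,w].
\end{equation}
If $X$ is holomorphically normalizable and $\log(1/\Omega_k)=O(2^k)$, then $\ren$ converges. In particular, $\ren$ and $\beta$ converge for every convergent field satisfying $(A_2)$ and $(\omega)$.
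\end{thm}

\begin{proof}
The operator $A$ is invertible on $\ker p$, because $\ad_S$ is and $\ad_v$ raises the degree. We have $\phi(X+\eps E)\phi^{-1}=S+v+\eps E+\eps w$. Conjugation by $\exp(\eps A^{-1}w)$ turns this into
\[
S+v+\eps E+\eps^2\big(\tfrac12[A^{-1}w,w]-YA^{-1}w\big)+O(\eps^3).
\]
Using $A^{-1}$, we remove the non-resonant terms of order $\eps^2,\eps^3,\dots$ one after the other. We reach $S+v+\eps(E+\eps R)$, where $R$ is resonant, regular in $\eps$, and equal to $R_0$ at $\eps=0$.

Next conjugate by $\exp_Y(\eps R)=1+\eps Y^{-1}R_0+O(\eps^2)$, which commutes with $S$ and sends $E+\eps R$ to $E$. Since $\mathfrak a$ is an ideal, the result is $S+v+\eps E+\eps c$, with $c\in\mathfrak a^{\cA^+}$ and $c|_{\eps=0}=[Y^{-1}R_0,v]$. Since $\mathfrak a$ is abelian, conjugation by $\exp(Y^{-1}c)$ finally gives $S+v+\eps E$. Only $\phi$ and this last conjugation are nontrivial at $\eps=0$. So \eqref{closed} follows from \eqref{pencil}.

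Now let $X$ be holomorphically normalizable. By lemma \ref{lemEV}, $\phi$, $w$ and $v=fS+g\bar S$ converge, and we may take $f$ and $g$ convergent. By \eqref{closed}, it suffices to show that $A^{-1}w$ converges. We invert $A$ as in Bruno's proof. On the fields of weight $\omega\neq0$,
\[
A=\omega h_\omega-N,\qquad h_\omega=1+f+\frac{\bar\omega}{\omega}\,g,\qquad N\xi=\xi(f)S+\xi(g)\bar S .
\]
The operator $N$ is linear over functions, and $N^2=0$. If $w_\omega$ is the component of weight $\omega$ of $w$, we obtain
\[
A^{-1}w=\sum_{\omega\neq0}\Big(\frac{w_\omega}{\omega h_\omega}+\frac{Nw_\omega}{(\omega h_\omega)^2}\Big).
\]
Use the norm $\sum|f_\ell|r^{|\ell|}$ with $r$ small. Then $N$ is bounded, and $h_\omega^{-1}$ has norm at most $2$ for every $\omega$. The hypothesis on $\Omega_k$ gives $|\omega|^{-1}\leq C^n$ for the nonzero weights that occur in $L_n$. So the sum converges for $r$ small enough.

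The last assertion follows from Bruno's theorem, since $(\omega)$ implies that $\log(1/\Omega_k)=O(2^k)$.
\end{proof}

\section{Conclusion.}

For tame spectra, and so for all planar singularities, minimal subtraction does as well as any normalization can. Its normal form is always convergent, and its conjugacy diverges only when all the others do. For the remaining spectra it creates divergence of its own. By lemmas \ref{lemtwo} and \ref{lemEV}, this divergence is removed by a finite renormalization, that is, by an element of $\exp L^0$.

Some questions are not settled here. For a non-tame spectrum, theorem \ref{thbruno} gives a sufficient condition for the convergence of $\ren$, but we do not characterize the individual fields for which it converges. In particular we have not treated the conditions of type $(A_1)$ that Bruno introduced for spectra lying in a half-plane. Finally, theorem \ref{thformal} allows regulators that do not commute with the linear part, and our analytic results do not cover them.

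\end{document}
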